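\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rmks}[equation]{Remarks}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\cl}{\overline}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\trdeg}{trdeg}

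\title[Elementary abelian covers]{The essential dimension of elementary abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a smooth variety in characteristic zero. For large primes $\ell$, we compute the essential dimension of every connected \'etale $(\Z/\ell\Z)^r$-cover of $U$ in terms of the Albanese map. The prime is required to be inert in the endomorphism algebras of the simple abelian factors of the Albanese variety; this is no restriction when these algebras equal $\Q$. We also show that, in a family of such covers over $\cl\Q$, the generic essential dimension is attained at a Zariski dense set of algebraic points.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, and let $X$ be an irreducible $k$-variety with a faithful action of a finite group $G$. A \emph{compression} of $X$ is a dominant equivariant rational map $X\dashrightarrow Y$, where $G$ acts faithfully on $Y$. The essential dimension $\ed_k(X;G)$, or $\ed_k(X)$ for short, is the least possible value of $\dim(Y)$.

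Reichstein and Scavia~\cite{RS2} proved that in a family of $G$-varieties this number is constant outside a countable union of proper closed subsets of the base. Their theorem leaves two problems. The first is to compute the generic value, especially for free actions on projective varieties, where there are no fixed points to work with. The second is to decide whether this value is attained at a closed point when $k=\cl\Q$. The argument of~\cite{RS2} needs $k$ to have infinite transcendence degree.

Much of what is known about the first problem concerns $G=(\Z/\ell\Z)^r$. Colliot-Th\'el\`ene and Gabber~\cite{CT} treated certain covers of very general products of elliptic curves. Following earlier work in mixed characteristic~\cite{FKW1,FS}, Farb, Kisin and Wolfson~\cite{FKW2} treated the full mod $\ell$ homology cover of a smooth projective variety, for large $\ell$. Koll\'ar and Zhuang~\cite{KZ} found a formula for isogenies of abelian varieties whose degree has no small prime factors. In this paper we solve both problems for all $(\Z/\ell\Z)^r$-covers of a smooth variety, under an arithmetic condition on $\ell$.

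Let $U$ be a smooth irreducible quasi-projective $k$-variety. Let $a\colon U\to S$ be its Albanese map, that is, the universal morphism to a semi-abelian variety. For a semi-abelian subvariety $T\subset S$, set
\[
d(T):=\text{the dimension of the image of $U$ in $S/T$}.
\]
A surjection $\phi\colon S[\ell]\to G$ defines an \'etale $G$-cover $S/\ker(\phi)\to S$, induced by multiplication by $\ell$. We denote its pullback to $U$ by $U_\phi$. For all but finitely many $\ell$, every connected \'etale $(\Z/\ell\Z)^r$-cover of $U$ has this form.

We will call a prime $\ell$ \emph{inert for $U$} if, for every simple factor $E$ of the maximal abelian quotient of $S$, the algebra $\End(E)\otimes\Q$ is a field in which $\ell$ is inert. If $\End(E)=\Z$ for all such $E$, then every prime is inert for $U$.

\begin{thm}\label{thm.main}
There exists an integer $\ell_0$, depending on $U$, with the following property. For every prime $\ell\geqslant\ell_0$ which is inert for $U$, and every surjection $\phi\colon S[\ell]\to G$, we have
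\[
\ed_k(U_\phi;G)=\min_{T}\,\bigl\{\,d(T)+\rk\phi(T[\ell])\,\bigr\},
\]
where $T$ ranges over the semi-abelian subvarieties of $S$.
\end{thm}

Nothing is assumed about the Kodaira dimension of $U$ or about its higher cohomology. If $U$ is projective, then $G$ acts freely on the projective variety $U_\phi$. If it is not, the covers may ramify at infinity. Our second result concerns specialization.

\begin{thm}\label{thm.spec}
Let $B$ be an irreducible $\cl\Q$-variety. Let $\mc U\to B$ be a morphism of varieties whose geometric generic fiber $U=\mc U_{\cl\eta}$ is smooth, irreducible and quasi-projective. There exists an integer $\ell_0$ with the following property. Let $\ell\geqslant \ell_0$ be inert for $U$, and let $\mc U'\to\mc U$ be a $(\Z/\ell\Z)^r$-torsor with $\mc U'_{\cl\eta}$ connected. Then the points $b\in B(\cl\Q)$ for which
\[
\ed_{\cl\Q}(\mc U'_b)=\ed_{k(\cl\eta)}(\mc U'_{\cl\eta})
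\]
are Zariski dense in $B$.
\end{thm}

Both theorems rest on a rigidity property which holds for arbitrary finite groups.

\begin{thm}\label{thm.rigid}
Let $k_0$ be a field of characteristic zero with algebraic closure $k$. Let $X$ be a smooth projective geometrically irreducible $k_0$-variety such that $\Gal(k/k_0)$ acts trivially on $\NS(X_k)\otimes\Q$. Let $U\subset X_k$ be the complement of a simple normal crossing divisor, and let $U'\to U$ be a connected finite \'etale Galois cover with group $G$. Suppose that $U'\dashrightarrow Y$ is a dominant equivariant rational map, where $Y$ is not uniruled and the $G$-action on $Y$ need not be faithful. Then the algebraic closure of $k(Y)^G$ in $k(X)$ is stable under $\Gal(k/k_0)$.
\end{thm}

Note that neither the cover nor the map to $Y$ is assumed to be defined over $k_0$.

\begin{rmks}
\begin{enumerate}
\item When $U$ is an abelian variety, the formula of Theorem~\ref{thm.main} is due to Koll\'ar and Zhuang~\cite{KZ}, and it holds for every $\ell>\dim(U)+1$. For general $U$, the bound $\ell_0$ cannot depend on the dimension alone; see Example~\ref{ex.small}.
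\item When $U$ is projective and $\phi$ is the identity, the formula gives $\dim a(U)$. This case is in~\cite{FKW2}, where the lower bound is even proved for essential dimension at $\ell$. We make no claim about essential dimension at $\ell$.
\item We expect Theorem~\ref{thm.main} to hold for all large primes, but we have not been able to remove the inertness assumption. It is used only in Claim~\ref{claim.abelian}. We also do not know whether Theorem~\ref{thm.spec} holds for arbitrary finite groups.
\end{enumerate}
\end{rmks}

Here is an outline of the proof of the lower bound in Theorem~\ref{thm.main}. Given a compression $U_\phi\dashrightarrow Y$, we fiber $Y$ in rationally connected varieties over a non-uniruled base. The fibers are handled by a bound on the rank of $\ell$-groups acting on rationally connected varieties; this idea comes from~\cite{KZ}. By Theorem~\ref{thm.rigid}, the Kummer classes which descend to the base form a Galois module, whatever $\phi$ may be. Faltings' theorem identifies such modules. We then bound the dimension of the base by reducing logarithmic derivatives modulo $\ell$, an idea which goes back to Bloch--Esnault~\cite{BE} and, in the context of essential dimension, to~\cite{FKW1}. Finally, a version of Ax's theorem~\cite{Ax} produces the subvariety $T$. Theorem~\ref{thm.spec} follows from the same argument and Hilbert irreducibility, in the spirit of Andr\'e's specialization theorem~\cite{Andre}.

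\section{Notation and preliminaries}

\subsection*{Semi-abelian varieties and Kummer classes}

A semi-abelian variety $T$ is an extension of an abelian variety $T^\ab$ by a torus $T^\tor$. We write $\omega_T$ for its space of invariant $1$-forms. For a given prime $\ell$, we set
\[
\HH(T):=\Hom(T[\ell],\mu_\ell)=H^1(T,\mu_\ell).
\]
Both $\omega$ and $\HH$ take short exact sequences to short exact sequences. If $T\subset S$, and $V$ is a subspace of $\omega_S$ or of $\HH(S)$, we write $V|_T$ for its image in $\omega_T$ or $\HH(T)$.

A semi-abelian variety has only countably many semi-abelian subvarieties. Each is the closure of its torsion points, so no new ones appear over a larger algebraically closed field. Essential dimension is also unchanged by such a field extension~\cite[Lemma 2.2]{RS1}.

Let $a\colon U\to S$ be as in the introduction. Over $\C$, it identifies $H_1(S,\Z)$ with $H_1(U,\Z)$ modulo torsion. Hence $\HH(S)\to H^1(U,\mu_\ell)$ is injective for all $\ell$, and bijective for almost all $\ell$. We obtain an injection
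\[
\HH(S)\hookrightarrow k(U)^\times/k(U)^{\times\ell},
\]
and we call the image of $\chi$ its \emph{Kummer class}. If $a$ is defined over a subfield $k_0$ with $\cl{k_0}=k$, this injection is Galois equivariant.

Quotients $\phi\colon S[\ell]\to G$ correspond to subgroups $\Theta=\Hom(G,\mu_\ell)\subset\HH(S)$, and we also write $U_\Theta$ for $U_\phi$. The right hand side of the formula in Theorem~\ref{thm.main} equals
\[
e(\Theta):=\min_T\,\{d(T)+\dim\Theta|_T\}.
\]

\begin{lemma}\label{lem.easy}
Let $\Theta$ and $W$ be subgroups of $\HH(S)$. Then
\begin{enumerate}[label=(\alph*)]
\item $\ed_k(U_\Theta)\leqslant e(\Theta)$, and
\item $e(\Theta)\leqslant e(W)+\dim\Theta/(\Theta\cap W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $T$. The kernel of $\Theta\to\HH(T)$ lies in $\HH(S/T)$, so its Kummer classes are represented by rational functions on the image of $U$ in $S/T$. Extend a basis of this kernel to a basis of $\Theta$. We obtain representatives $f_1,\dots,f_r$ which generate a field of transcendence degree at most $d(T)+\dim\Theta|_T$. The subfield $k(f_1^{1/\ell},\dots,f_r^{1/\ell})$ of $k(U_\Theta)$ is $G$-stable, and $G$ acts faithfully on it.

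(b) For every $T$ we have $\dim\Theta|_T\leqslant\dim W|_T+\dim\Theta/(\Theta\cap W)$.
\end{proof}

\subsection*{Results from the literature}

An irreducible $k$-variety $Y$ has a maximal rationally connected fibration $Y\dashrightarrow Y_1$; see~\cite[IV.5]{Kollar}. The subfield $k(Y_1)$ is stable under all $k$-automorphisms of $k(Y)$, and the geometric generic fiber is birational to a rationally connected variety. By~\cite{GHS}, $Y_1$ is not uniruled. Here a point counts as a non-uniruled variety.

We will also use the following three theorems, as well as Theorem~\ref{thm.fargues} below.

\begin{thm}[Xu~\cite{Xu}]\label{thm.xu}
Let $Z$ be a rationally connected variety over an algebraically closed field of characteristic zero, and let $\ell>\dim(Z)+1$ be a prime. If $(\Z/\ell\Z)^r$ acts faithfully on $Z$ by birational automorphisms, then $r\leqslant\dim(Z)$.
\end{thm}

\begin{thm}[Hacon--McKernan~\cite{HM}]\label{thm.hm}
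Let $Z$ be a variety with log terminal singularities (for example, quotient singularities) in characteristic zero. The fibers of any proper birational morphism $Z'\to Z$ are rationally chain connected.
\end{thm}

\begin{thm}[Faltings, Zarhin; see~{\cite[Chapter VI]{FW}} and~{\cite[\S3]{SZ}}]\label{thm.faltings}
Let $A$ be an abelian variety over a field $k_0$ finitely generated over $\Q$, with absolute Galois group $\Gamma$. For all but finitely many primes $\ell$, the $\Gamma$-module $A[\ell]$ is semisimple and the map $\End_{k_0}(A)/\ell\to\End_\Gamma(A[\ell])$ is bijective.
\end{thm}

\section{Proof of Theorem~\ref{thm.rigid}}

Let $X$ be a smooth irreducible projective $k$-variety of dimension $n$. We will say that a subfield $k\subset F\subset k(X)$ is \emph{almost holomorphic} if $F=k(Z)$, where $f\colon X_0\to Z$ is a smooth proper surjective morphism with connected fibers, defined on a dense open subset $X_0\subset X$. We may always take $Z$ to be smooth and affine. Theorem~\ref{thm.rigid} follows by combining the next two lemmas. The first is a variant of a standard fact.

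\begin{lemma}\label{lem.almost}
Let $U\subset X$ and $U'\dashrightarrow Y$ be as in Theorem~\ref{thm.rigid}. Then the algebraic closure $F$ of $k(Y)^G$ in $k(X)$ is almost holomorphic.
\end{lemma}

\begin{proof}
We may assume that $Y$ is projective and that $G$ acts regularly on it. Let $X'$ be the normalization of $X$ in $k(U')$, so that $X'/G=X$. By Abhyankar's lemma, $X'$ has quotient singularities. Let $\Sigma\subset X'\times Y$ be the closure of the graph of $X'\dashrightarrow Y$, with projections $p$ and $q$. Let $I\subset X'$ be the closed set over which $p$ is not an isomorphism, and set $N:=q(p^{-1}(I))$.

We claim that $N\neq Y$. To check this, we may assume that $k$ is uncountable. By Zariski's main theorem, the fibers of $p$ over $I$ are connected and positive-dimensional. By Theorem~\ref{thm.hm}, they are covered by rational curves. Since $q$ embeds each of them in $Y$, the set $N$ is covered by rational curves. As $Y$ is not uniruled, the claim follows.

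Set $Y_0:=Y\setminus N$. Then $p$ identifies $q^{-1}(Y_0)$ with a $G$-stable dense open subset $X_0'\subset X'$, which is proper over $Y_0$. Thus $X_0'/G$ is an open subset of $X$ which is proper over $Y_0/G$. Now take the Stein factorization and apply generic smoothness.
\end{proof}

\begin{lemma}\label{lem.ns}
Suppose that $X$ is defined over $k_0$, that $k=\cl{k_0}$, and that $\Gal(k/k_0)$ acts trivially on $\NS(X)\otimes\Q$. Then every almost holomorphic subfield $F\subset k(X)$ is Galois stable.
\end{lemma}

\begin{proof}
Let $f\colon X_0\to Z$ be as above, and set $s:=\dim(Z)$. We may assume that $0<s<n$. Let $\sigma\in\Gal(k/k_0)$, and let $f^\sigma$ be the conjugate fibration, which corresponds to $\sigma(F)$. Fix an ample divisor $L$ on $X$.

The fibers of $f$ are closed in $X$ and numerically equivalent to each other. Moreover, $\sigma$ preserves intersection numbers and fixes the numerical class of every divisor. Hence
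\begin{equation}\label{e.numerical}
\Delta\cdot L^{n-s-1}\cdot\Psi=\Delta\cdot L^{n-s-1}\cdot\Phi
\end{equation}
for every divisor $\Delta$, every fiber $\Psi$ of $f^\sigma$ and every fiber $\Phi$ of $f$.

Let $g\in k[Z]$, viewed as a function on $X_0$, and let $\Psi$ be a fiber of $f^\sigma$ which meets $X_0$. Suppose that $g$ is not constant on $\Psi\cap X_0$, and let $c$ be one of its values there. Let $\Delta$ be the closure in $X$ of the divisor $\{g=c\}\subset X_0$. Then $\Delta$ meets $\Psi$ without containing it, so the left hand side of~\eqref{e.numerical} is positive. On the other hand, $\Delta$ is disjoint from any fiber $\Phi$ on which $g\neq c$, so the right hand side is zero. This is a contradiction.

Thus $g$ is constant on the general fiber of $f^\sigma$, that is, $g\in\sigma(F)$. We have shown that $F\subset\sigma(F)$ for every $\sigma$, and the lemma follows.
\end{proof}

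\section{Invariant differential forms}

Let $a\colon U\to S$ be as in the introduction. For a subspace $V\subset\omega_S$, let $\rho(V)$ be the dimension of the $k(U)$-span of $a^*V$ in $\Omega^1_{k(U)/k}$. The next proposition is a form of Ax's theorem~\cite{Ax}. We give a direct proof, modeled on that of the Castelnuovo--de Franchis lemma.

\begin{prop}\label{prop.ax}
There is a finite set $\mathfrak T$ of semi-abelian subvarieties of $S$ such that
\begin{equation}\label{e.ax}
\rho(V)\geqslant\min_{T\in\mathfrak T}\,\{d(T)+\dim V|_T\}\qquad\text{for every subspace $V\subset\omega_S$.}
\end{equation}
\end{prop}

\begin{proof}
We may assume that $k$ is uncountable. We first show that for each $V$ there is some $T$ with $d(T)+\dim V|_T\leqslant\rho(V)$.

Set $\rho:=\rho(V)$. Choose a basis $v_1,\dots,v_\rho\in a^*V$ of the $k(U)$-span $M$ of $a^*V$, and let
\[
F:=\{g\in k(U): dg\in M\}.
\]
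This is a subfield which is algebraically closed in $k(U)$. Set $t:=\trdeg_k(F)$.

Invariant forms on $S$ are closed. Thus, if $\eta=\sum h_iv_i\in M$ is closed, then $\sum dh_i\wedge v_i=0$. Multiplying by all $v_j$ with $j\neq i$ gives $dh_i\wedge v_1\wedge\dots\wedge v_\rho=0$, that is, $h_i\in F$. We apply this to the elements of $a^*V$ and to the forms $dg$ with $g\in F$. It shows that the $\rho$-dimensional $F$-vector space $\sum Fv_i$ contains both $a^*V$ and $\Omega^1_{F/k}$. Consequently, the image of $F\otimes_kV$ in $\Omega^1_{k(U)/F}$ has $F$-dimension at most $\rho-t$.

Let $\Phi$ be the geometric generic fiber of the rational fibration of $U$ defined by $F$. It is an irreducible $\cl F$-variety. The differences $a(x)-a(y)$, for $x,y\in\Phi$, generate a semi-abelian subvariety of $S_{\cl F}$. It has the form $T_{\cl F}$ for some $T\subset S$. Since $U\to S/T$ is constant on $\Phi$, we have $d(T)\leqslant t$.

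For large $N$, the alternating sum map $\Phi^{2N}\to T_{\cl F}$ is dominant, hence generically smooth. So an invariant form vanishes on $\Phi$ if and only if it vanishes on $T_{\cl F}$. Therefore the image of $F\otimes_kV$ in $\Omega^1_{k(U)/F}$ has $F$-dimension $\dim V|_T$. We conclude that $d(T)+\dim V|_T\leqslant t+(\rho-t)=\rho$.

It remains to see that finitely many $T$ suffice. The inequality $\rho(V)\leqslant d(T)+\dim V|_T$ holds for every $T$, because the forms vanishing on $T$ come from $S/T$. Hence, for each $s\leqslant\dim(U)$, we have
\[
\{V:\rho(V)\leqslant s\}=\bigcup_T\,\{V:\dim V|_T\leqslant s-d(T)\}
\]
in each Grassmannian of $\omega_S$. All of these sets are closed; the one on the left is defined by the vanishing of $\bigwedge^{s+1}V\to H^0(U,\Omega^{s+1})$. The union is countable and $k$ is uncountable, so every irreducible component of the left hand side lies in a single term on the right. Choosing one $T$ for each component gives $\mathfrak T$.
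\end{proof}

\section{Kummer classes modulo $\ell$}\label{sect.ht}

In this section $\ell$ is an odd prime and $\F$ is an algebraic closure of $\F_\ell$. We write $\Lambda$ for the ring of Witt vectors of $\F$, $K$ for its fraction field, and $\mc O$ for the ring of integers of $\cl K$. The quotient $R:=\mc O/\ell\mc O$ is an $\F$-algebra.

Let $\mc S$ be a commutative $\Lambda$-group scheme which is an extension of an abelian scheme by a split torus. Set $S:=\mc S_{\cl K}$, and let $\cl\omega_S$ be the space of invariant $1$-forms on $\mc S_\F$. The Cartier dual of $\mc S[\ell]$ is finite, so every $\chi\in\HH(S)$ extends to a homomorphism $\mc S[\ell]_{\mc O}\to\mu_{\ell,\mc O}$. The cotangent space of $\mc S[\ell]_{\mc O}$ along the identity section is $\cl\omega_S\otimes_\F R$. We thus obtain the \emph{Hodge--Tate map}
\[
\alpha\colon\HH(S)\longrightarrow\cl\omega_S\otimes_\F R,\qquad \chi\longmapsto\chi^*(dz/z).
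\]
It is additive and functorial in $\mc S$. If $\mc S$ is a split torus, then $\alpha$ takes values in $\cl\omega_S$ and induces an isomorphism $\HH(S)\otimes\F\simeq\cl\omega_S$.

\begin{thm}[Fargues~{\cite[Th\'eor\`eme II.1.1]{Fargues}}]\label{thm.fargues}
If $\mc S$ is an abelian scheme, the cokernel of $\alpha\otimes1\colon\HH(S)\otimes R\to\cl\omega_S\otimes_\F R$ is killed by $\ell^{1/(\ell-1)}$.
\end{thm}

Since $\ell$ is odd, $\ell^{1/(\ell-1)}$ is non-zero in $R$, so it kills no non-zero free $R$-module. Hence, for an abelian scheme $\mc S$ and a subspace $V\subset\cl\omega_S$,
\begin{equation}\label{e.span}
\alpha(\HH(S))\subset V\otimes_\F R\quad\Longrightarrow\quad V=\cl\omega_S.
\end{equation}

A $\mu_\ell$-torsor $P$ over a smooth $\mc O$-scheme $\mc Y$ is given Zariski locally by an equation $z^\ell=u$, where $u$ is a unit. The forms $du/u$ glue to a $1$-form $\eta(P)$ on $\mc Y_R$. This construction is additive in $P$ and commutes with pullback. For $\chi\in\HH(S)$, let $P_\chi\to\mc S_{\mc O}$ be the pushout of multiplication by $\ell$ along $\chi$. The following description of $\alpha$ is well known.

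\begin{lemma}\label{lem.dlog}
The form $\eta(P_\chi)$ is the invariant form $\alpha(\chi)$.
\end{lemma}

\begin{proof}
The torsor $P_\chi$ is a group extension of $\mc S_{\mc O}$ by $\mu_\ell$. So the pullback of $\eta(P_\chi)$ along the addition map is the sum of its pullbacks along the two projections, and $\eta(P_\chi)$ is invariant.

Near the identity section, write $P_\chi$ as $z^\ell=u$, with $z=1$ at the identity of $P_\chi$. Let $g$ be the pullback of $z$ along the natural homomorphism $\mc S_{\mc O}\to P_\chi$. Then $g$ restricts to $\chi$ on $\mc S[\ell]_{\mc O}$, and $g^\ell=u\circ[\ell]$. Differentiating at the identity gives $\ell\,dg=\ell\,du$ in the cotangent space of $\mc S_{\mc O}$, which is a free $\mc O$-module. Thus $du=dg$ at the identity, and this element reduces to $\alpha(\chi)$ modulo $\ell$.
\end{proof}

Now let $\mc U$ be a smooth $\Lambda$-scheme of finite type with geometrically irreducible fibers, and let $a\colon\mc U\to\mc S$ be a morphism. For $V\subset\cl\omega_S$, define $\rho(V)$ as in the previous section, using the special fiber $\mc U_\F$.

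\begin{prop}\label{prop.ht}
Let $K\subset F\subset K(\mc U)$ be a subfield of transcendence degree $s$ over $K$. Let $W\subset\HH(S)$ be a subgroup all of whose Kummer classes are represented by elements of $\cl KF$. Then there is a subspace $V\subset\cl\omega_S$ such that
\[
\rho(V)\leqslant s\qquad\text{and}\qquad\alpha(W)\subset V\otimes_\F R.
\]
\end{prop}

\begin{proof}
Let $A$ be the local ring of $\mc U$ at the generic point of $\mc U_\F$. It is a discrete valuation ring with uniformizer $\ell$. The module $\Omega:=\Omega^1_{A/\Lambda}$ is free of finite rank. Let $N\subset\Omega$ be its intersection with the $K(\mc U)$-span of $dF$. Then $N$ has rank $s$, and $Q:=\Omega/N$ is torsion-free, hence free. Let $V$ be the kernel of the $\F$-linear map
\begin{equation}\label{e.toQ}
\cl\omega_S\xrightarrow{\ a^*\ }\Omega/\ell\Omega\longrightarrow Q/\ell Q.
\end{equation}
Since $a^*V\subset N/\ell N$, we have $\rho(V)\leqslant s$.

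Set $A':=A\otimes_\Lambda\mc O$. The ring of integers of any finite extension $K'/K$ is defined by an Eisenstein polynomial. Its tensor product with $A$ is therefore a discrete valuation ring with a uniformizer in $K'$. It follows that every element of $\cl K(\mc U)^\times$ is the product of a constant and a unit of $A'$.

Let $\chi\in W$. Over the local ring $A'$, the torsor $a^*P_\chi$ is given by $z^\ell=u$ for a unit $u$. By assumption $u=gh^\ell$, with $g\in\cl KF$ and $h\in\cl K(\mc U)$. After rescaling by constants, we may assume that $h$ and $g$ are units of $A'$. The image of $dg$ in the free module $Q\otimes_AA'$ vanishes generically, so it is zero. Hence
\[
du/u=dg/g+\ell\,dh/h
\]
maps to zero in $Q\otimes_A(A'/\ell A')=(Q/\ell Q)\otimes_\F R$. By Lemma~\ref{lem.dlog}, $\alpha(\chi)$ lies in the kernel of the base change of~\eqref{e.toQ} to $R$. This kernel is $V\otimes_\F R$.
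\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sect.main}

We will prove the lower bound simultaneously for $U$ and for suitable specializations of $U$. We may assume that $n:=\dim(U)\geqslant1$.

\subsection*{Spreading out}

Choose a smooth projective compactification $X$ of $U$ with simple normal crossing boundary. Let $\mathfrak T$ be as in Proposition~\ref{prop.ax}. Let $E_1,\dots,E_q$ represent the isogeny classes of simple factors of $S^\ab$. For each $T\in\mathfrak T$, fix an isogeny
\begin{equation}\label{e.isogeny}
\textstyle\prod_iE_i^{m_i}\longrightarrow T^\ab.
\end{equation}
We may assume that $k$ is the algebraic closure of a finitely generated field $k_0$, over which all these data are defined. Set $\Gamma:=\Gal(k/k_0)$. After a finite extension of $k_0$, we may also assume that
\begin{itemize}
\item the tori $S^\tor$ and $T^\tor$, for $T\in\mathfrak T$, are split,
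\item all homomorphisms among the $E_i$ and the $T^\ab$ are defined over $k_0$, and
\item $\Gamma$ acts trivially on $M/3M$, where $M$ is $H^2(X,\Z_3(1))$ modulo torsion.
\end{itemize}

Choose a domain $D$ with fraction field $k_0$ which is finite \'etale over $\Z[t_1,\dots,t_m,1/h]$. Here $t_1,\dots,t_m$ is a transcendence basis of $k_0$, and $h$ is a non-zero polynomial. After replacing $h$ by a multiple, we may assume that all of the above varieties and homomorphisms extend over $D$. More precisely, $X$ extends to a smooth projective $D$-scheme with geometrically connected fibers, and $U$ extends to the complement of a relative simple normal crossing divisor. The semi-abelian varieties become extensions of abelian schemes by split tori, and the $T\in\mathfrak T$ become closed subgroup schemes.

We may further assume that~\eqref{e.ax} holds in every geometric fiber over $\Spec D$, with the same integers $d(T)$. Indeed, $\rho(V)$ and $\dim V|_T$ are constructible functions on the relative Grassmannians. So the locus where~\eqref{e.ax} fails has constructible image in $\Spec D$, and this image misses the generic point.

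Now choose $\ell_0>n+1$ so that every prime $\ell\geqslant\ell_0$ satisfies the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $\HH(S)=H^1(U,\mu_\ell)$;
\item the conclusion of Theorem~\ref{thm.faltings} holds for $T^\ab$, for every $T\in\mathfrak T$;
\item $\ell$ divides neither the degrees of the isogenies~\eqref{e.isogeny} nor the index of any $\End(E_i)$ in a maximal order containing it;
\item $h$ does not vanish identically on $\F_\ell^m$.
\end{enumerate}
From now on $\ell\geqslant\ell_0$ is inert for $U$. By (iii), each $\End(E_i)/\ell$ is a field.

\subsection*{Admissible points}

We keep the notation $\Lambda$, $K$, $R$ of Section~\ref{sect.ht}. Let $b\colon D\to\Lambda$ be a ring homomorphism. Let $k_b\subset K$ be the fraction field of its image, and set $\Gamma_b:=\Gal(\cl{k_b}/k_b)$. We denote the fibers over $\cl{k_b}$ by $X_b$, $U_b$, $S_b$, and so on.

Choose an \'etale path in $\Spec(D\otimes\Q)$ from this geometric point to $\Spec k$. It identifies $S_b[\ell]$ with $S[\ell]$, and similarly for the other semi-abelian varieties and for $M$. We will say that $b$ is \emph{admissible} if $\Gamma_b$ and $\Gamma$ have the same image in $\Aut(S[\ell])$. This condition does not depend on the path, and it holds if $b$ is injective.

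Every $\Theta\subset\HH(S)$ defines a cover $U_{b,\Theta}\to U_b$. It is connected, because our family is topologically locally trivial in characteristic zero.

\begin{prop}\label{prop.key}
If $b$ is admissible, then $\ed_{\cl{k_b}}(U_{b,\Theta})\geqslant e(\Theta)$ for every $\Theta\subset\HH(S)$.
\end{prop}

Here $e(\Theta)$ is computed on the original variety $U$.

\begin{proof}
Let $G$ be the Galois group of the cover, and let $U_{b,\Theta}\dashrightarrow Y$ be a compression. Let $Y\dashrightarrow Y_1$ be the maximal rationally connected fibration, and set $s:=\dim(Y_1)$. Let $F$ be the algebraic closure of $\cl{k_b}(Y_1)^G$ in $\cl{k_b}(U_b)$, and set
\[
W:=\{\chi\in\HH(S):\text{the Kummer class of $\chi$ on $U_b$ has a representative in $F$}\}.
\]
By Lemma~\ref{lem.easy}(b), Claims~\ref{claim.fiber} and~\ref{claim.base} below imply that $e(\Theta)\leqslant\dim(Y)$, which is what we need to prove.

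\begin{claim}\label{claim.fiber}
$\dim\Theta/(\Theta\cap W)\leqslant\dim(Y)-s$.
\end{claim}

Let $H$ be the kernel of the $G$-action on $\cl{k_b}(Y_1)$. It acts faithfully by birational automorphisms on the geometric generic fiber of $Y\dashrightarrow Y_1$. Since $\ell>n+1$, Theorem~\ref{thm.xu} gives $\rk(H)\leqslant\dim(Y)-s$.

Suppose that $\chi\in\Theta=\Hom(G,\mu_\ell)$ is trivial on $H$. As $G/H$ acts faithfully on $\cl{k_b}(Y_1)$, this field contains a non-zero $\chi$-eigenvector $z$. Then $z^\ell\in F$ represents the Kummer class of $\chi$, so $\chi\in W$. This proves Claim~\ref{claim.fiber}.

\begin{claim}\label{claim.stable}
The field $F$ is $\Gamma_b$-stable, and the group $W$ is $\Gamma$-stable.
\end{claim}

By smooth and proper base change, every $\sigma\in\Gamma_b$ acts trivially on $M/3M$. So its eigenvalues on $M\otimes\Q_3$ are congruent to $1$ modulo $3$. On the subspace $\NS(X_b)\otimes\Q_3$ it acts with finite order. The only root of unity in $\cl{\Q}_3$ congruent to $1$ modulo $3$ is $1$, so $\sigma$ acts trivially on this subspace. By Theorem~\ref{thm.rigid}, $F$ is $\Gamma_b$-stable. Hence so are $W$ and its annihilator in $S[\ell]$. Since $b$ is admissible, this annihilator is $\Gamma$-stable. This proves Claim~\ref{claim.stable}.

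\smallskip
By Galois descent, $F=\cl{k_b}F_0$ for a subfield $F_0\subset k_b(U_b)$ of transcendence degree $s$ over $k_b$. We base change along $b$ and apply Proposition~\ref{prop.ht} to $KF_0$. This gives a subspace $V\subset\cl\omega_S$ with $\rho(V)\leqslant s$ and $\alpha(W)\subset V\otimes R$. Since~\eqref{e.ax} holds in the special fiber, there is $T\in\mathfrak T$ such that
\begin{equation}\label{e.T}
d(T)+\dim V|_T\leqslant s.
\end{equation}
Let $W_1\subset\HH(T^\tor)$ and $V_1\subset\cl\omega_{T^\tor}$ be the images of $W$ and $V$, and set
\[
W_2:=W|_T\cap\HH(T^\ab),\qquad V_2:=V|_T\cap\cl\omega_{T^\ab}.
\]
Then $W|_T/W_2\simeq W_1$ and $V|_T/V_2\simeq V_1$. By functoriality of $\alpha$, we have $\alpha(W_i)\subset V_i\otimes R$ for $i=1,2$. Since $T^\tor$ is a split torus, it follows that
\begin{equation}\label{e.torus}
\dim W_1\leqslant\dim V_1.
\end{equation}

\begin{claim}\label{claim.abelian}
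There is a homomorphism of abelian varieties $u\colon T^\ab\to A$ such that $W_2=u^*\HH(A)$ and $\dim(A)\leqslant\dim V_2$.
\end{claim}

By Claim~\ref{claim.stable}, the annihilator of $W_2$ in $T^\ab[\ell]$ is $\Gamma$-stable. By (ii), it is the kernel of an idempotent
\[
\epsilon\in\End(T^\ab)/\ell\simeq\textstyle\prod_i\mathrm M_{m_i}(\End(E_i)/\ell).
\]
The rings $\End(E_i)/\ell$ are fields. So $\epsilon$ is conjugate to a coordinate projector, whose $i$th component has some rank $r_i$. Set $A:=\prod_iE_i^{r_i}$. Lifting the resulting factorization of $\epsilon$, we obtain homomorphisms $u\colon T^\ab\to A$ and $j\colon A\to T^\ab$ with
\[
ju\equiv\epsilon\quad\text{and}\quad uj\equiv 1\pmod\ell.
\]
By our choice of $D$, they extend over $D$.

The maps $u$ and $\epsilon$ have the same kernel on $T^\ab[\ell]$, so $W_2=u^*\HH(A)$. The congruence $uj\equiv1$ shows that $u^*\colon\cl\omega_A\to\cl\omega_{T^\ab}$ is injective. Since $\alpha(W_2)\subset V_2\otimes R$, we have $\alpha(\HH(A))\subset(u^*)^{-1}(V_2)\otimes R$. By~\eqref{e.span}, $u^*\cl\omega_A\subset V_2$. This proves Claim~\ref{claim.abelian}.

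\begin{claim}\label{claim.base}
$e(W)\leqslant s$.
\end{claim}

Let $T'$ be the identity component of the kernel of $T\to T^\ab\xrightarrow{u}A$. The fibers of $S/T'\to S/T$ have dimension at most $\dim(A)$, so $d(T')\leqslant d(T)+\dim V_2$. The group $W_2$ restricts trivially to $T'$, so $\dim W|_{T'}\leqslant\dim W_1$. Using~\eqref{e.torus} and~\eqref{e.T}, we obtain
\[
e(W)\leqslant d(T')+\dim W|_{T'}\leqslant d(T)+\dim V_2+\dim V_1=d(T)+\dim V|_T\leqslant s.
\]
This completes the proof of Claim~\ref{claim.base} and of Proposition~\ref{prop.key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By (iv), there are algebraically independent elements $\tau_1,\dots,\tau_m\in\Z_\ell$ such that $h(\tau)$ is a unit. The ring $\Lambda$ is strictly henselian, so the map $t_i\mapsto\tau_i$ extends to a homomorphism $b\colon D\to\Lambda$. It is injective, because $D$ is a domain which is integral over $\Z[t_1,\dots,t_m,1/h]$. Thus $b$ is admissible, and we may identify $\cl{k_b}$ with $k$. Proposition~\ref{prop.key} gives $\ed_k(U_\Theta)\geqslant e(\Theta)$. The opposite inequality is Lemma~\ref{lem.easy}(a).
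\end{proof}

\section{Proof of Theorem~\ref{thm.spec}}

Let $k:=k(\cl\eta)$ be an algebraic closure of $\cl\Q(B)$. The morphism $\mc U\to B$ is defined over a number field $L$. We apply the construction of Section~\ref{sect.main} to $U$, with $k_0$ a finite extension of $L(B)$. After enlarging $L$, we may assume that it is algebraically closed in $k_0$. Then $B':=\Spec(D\otimes\Q)$ is a geometrically irreducible $L$-variety. We choose $h$ so that there is a dominant morphism $B'\to B$, and so that the model of $U$ over $B'$ is the pullback of $\mc U$. We take $\ell_0$ as in Section~\ref{sect.main}.

Let $\ell$ and $\mc U'\to\mc U$ be as in the theorem. By (i), $\mc U'_{\cl\eta}=U_\Theta$ for some $\Theta\subset\HH(S)$. By Theorem~\ref{thm.main}, its essential dimension is $e(\Theta)$. A compression of this dimension spreads out over a generically finite cover of $B$. Hence $\ed_{\cl\Q}(\mc U'_b)\leqslant e(\Theta)$ for all $b$ in a dense open subset of $B$. It remains to find a dense set of points where the opposite inequality holds.

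Let $k_1$ be the Galois closure of $k_0(S[\ell])$ over $\Q(t_1,\dots,t_m)$. By (iv), there is $\tau^0\in\Z^m$ with $\ell\nmid h(\tau^0)$. By Hilbert's irreducibility theorem, there is a Zariski dense set of points $\tau\in\tau^0+\ell\Z^m$ whose decomposition group is all of $\Gal(k_1/\Q(t_1,\dots,t_m))$.

For such a $\tau$, the integer $h(\tau)$ is a unit in $\Lambda$. So $t\mapsto\tau$ extends to a homomorphism $b\colon D\to\Lambda$. The field $k_b$ is a number field, and $\Gamma_b$ surjects onto $\Gal(k_1/k_0)$. Thus $b$ is admissible.

The closed points of $B'$ obtained in this way are Zariski dense. Let $x\in B'(\cl\Q)$ lie above one of them, and join $x$ to the geometric generic point by a path in $B'\times_L\cl\Q$. By local triviality of the family, this path identifies the fiber of $\mc U'$ at $x$ with $U_{b,\Theta}$. By Proposition~\ref{prop.key}, this fiber has essential dimension at least $e(\Theta)$. The images of the points $x$ are Zariski dense in $B$, and the theorem follows. \qed

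\section{Examples and a counterexample}

In the first two examples, $\ell$ is a sufficiently large prime which is inert for $U$.

\begin{example}
Suppose that $U$ is projective and that its Albanese variety is simple. The only choices for $T$ are $0$ and $S$. Hence every connected \'etale $(\Z/\ell\Z)^r$-cover of $U$ has essential dimension $\min\{r,\dim a(U)\}$.
\end{example}

\begin{example}
Let $U$ be a smooth complete intersection of very ample divisors in an abelian variety $S$, with $n:=\dim(U)\geqslant2$. By the Lefschetz hyperplane theorem, $S$ is the Albanese variety of $U$.

Let $L$ be the pullback of an ample class on $S/T$. The class $L^j\cdot U$ is numerically non-zero for $j\leqslant\min\{n,\dim S/T\}$, so $d(T)=\min\{n,\dim S/T\}$. Applying Theorem~\ref{thm.main} to $U$ and to $S$, we obtain
\[
\ed_k(U_\phi)=\min\{n,\ed_k(S_\phi)\}
\]
for every $\phi$. Note that $U$ need not be in general position, and it may be defined over $\cl\Q$.
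\end{example}

\begin{example}\label{ex.small}
For every prime $\ell$, there is a smooth projective threefold $U$ for which $\ell$ is inert and the formula of Theorem~\ref{thm.main} fails. Thus $\ell_0$ cannot be bounded in terms of $\dim(U)$.

Let $A$ be a complex abelian surface with $\End(A)=\Z$, and let $G\subset A[\ell]$ be a subgroup of rank $2$. Let $G$ act faithfully on the Fermat curve $C$ of degree $\ell$, with $C/G=\mathbb P^1$. The diagonal action on $C\times A$ is free, so $U:=(C\times A)/G$ is smooth and projective.

The map $U\to A/G$ has connected fibers, and every regular $1$-form on $U$ comes from $A/G$. So this is the Albanese map, and every prime is inert for $U$. The cover $C\times A\to U$ is the pullback of $A\to A/G$, so it has the form $U_\phi$. Since $A/G$ is simple, the right hand side of the formula equals $2$. On the other hand, the projection $C\times A\to C$ is a compression, so $\ed_\C(U_\phi)=1$.
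\end{example}

\end{document}
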